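\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\BX}{\mathbb{B}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\XB}{\mathcal{X}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EB}{\mathcal{E}}
\newcommand{\ee}{\bm{e}}
\newcommand{\bb}{\bm{b}}
\newcommand{\dd}{\bm{d}}
\newcommand{\uu}{\bm{u}}
\newcommand{\vv}{\bm{v}}
\newcommand{\xx}{\bm{x}}
\newcommand{\zz}{\bm{z}}
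\newcommand{\kk}{\bm{k}}
\newcommand{\kl}{\widetilde{\bm{k}}}
\newcommand{\leb}{\bm{L}}

\begin{document}

\title[Almost greedy bases by perturbation]{Almost greedy bases in mixed-norm spaces as perturbations of a subsymmetric sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the following theorem of Albiac, Ansorena, Bello and Wojtaszczyk: if $\XX$ is a quasi-Banach space with a Schauder basis and $\Sym$ is a superreflexive subsymmetric sequence space, then $\XX\oplus\Sym$ has an almost greedy basis. We also recover their control of its fundamental function, its finite-dimensional structure and its Lebesgue parameters. The proof rests on a perturbation principle: a Schauder basis is almost greedy whenever its vectors and its coordinate functionals approach those of $\Sym$ at suitable rates, whose product is $1/j$. The result applies to $\ell_p\oplus\ell_q$, $\ell_q(\ell_p)$, $\ell_p(\ell_q)$ and $(\bigoplus_{n=1}^\infty\ell_p^n)_{\ell_q}$ for $0<p<1<q<\infty$.
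\end{abstract}

\maketitle

\section{Introduction}\noindent
The thresholding greedy algorithm approximates a vector by keeping the largest terms of its expansion in a basis. Its study in Banach spaces goes back to Konyagin and Temlyakov \cite{KT} and to Wojtaszczyk \cite{W}. Dilworth, Kalton, Kutzarova and Temlyakov \cite{DKKT} called a basis almost greedy if, up to a constant, no other choice of equally many terms does better. Such bases exist in many spaces that have no unconditional democratic basis, as the following result shows.

\begin{theorem}[\cite{DKK}]
A Banach space with a Schauder basis has an almost greedy basis provided that one of its complemented subspaces has a symmetric basis and finite cotype.
\end{theorem}

The construction behind this theorem is known as the DKK-method. It was developed quantitatively in \cite{AADK}, and adapted to more general systems in \cite{AAB22}. For sums with $\ell_2$ there is also a construction based on Olevskii matrices \cite{W,GW}. Albiac, Ansorena, Bello and Wojtaszczyk \cite{Source} carried the DKK-method over to $\XX\oplus\Sym$, where $\XX$ is a quasi-Banach space with a Schauder basis and $\Sym$ is a superreflexive subsymmetric sequence space. In this way they found almost greedy bases, with Lebesgue parameters of prescribed growth, in
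\begin{equation}\label{eq:spaces}
\ell_p\oplus\ell_q,\qquad \ell_q(\ell_p),\qquad \ell_p(\ell_q),\qquad
\Bigl(\bigoplus_{n=1}^\infty\ell_p^n\Bigr)_{\ell_q}
\end{equation}
for $0<p<1<q<\infty$. The last three are models of Besov spaces. The method has recently been extended to certain nonlocally convex Lorentz spaces in place of $\Sym$ \cite{AAB26}.

The proof in \cite{Source} is, as far as we know, the only one available for its main theorem. It builds an auxiliary sequence space and squeezes it between two Lorentz spaces. It then estimates coordinate projections through inequalities that relate them to averaging projections. Several of these steps depend on results or proofs from \cite{AADK} and \cite{AABW}.

Our purpose is to replace all of this by one observation. Let $(\ee_j,\ee_j^*)$ be the unit vectors and functionals of $\Sym$, and let $\Lambda_m=\norm{\ee_1+\dots+\ee_m}$. When $\XX$ is a Banach space, \emph{every} Schauder basis $(\bb_j)$ of $\XX\oplus\Sym$ such that
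\begin{equation}\label{eq:rates}
\norm{\bb_j-\ee_j}\lesssim\frac{\Lambda_j}{j},\qquad
\norm{\bb_j^*-\ee_j^*}\lesssim\frac1{\Lambda_j}
\end{equation}
is almost greedy. Without local convexity the same is true once the first inequality is imposed on absolutely convex combinations. The DKK basis, written out inside $\XX\oplus\Sym$, visibly satisfies these conditions. So the proof that it is almost greedy needs no auxiliary space, no Lorentz embedding and no comparison of averaging with coordinate projections. The rates in \eqref{eq:rates} are not summable, and the classical principle of small perturbations does not apply to them.

Section~\ref{sec:pert} contains the perturbation principle. In Section~\ref{sec:basis} we write down the basis and estimate its Lebesgue parameters. In Section~\ref{sec:main} we deduce the main theorem of \cite{Source}, namely its Theorem~4.1, with all its conclusions, and we apply it to the spaces \eqref{eq:spaces}. Only elementary facts about Schauder bases are taken for granted. The classification of fundamental functions in \cite[Section 5]{Source} is a separate result, which we do not revisit.

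The perturbation principle, and its use here, are what we believe to be new. The basis is that of \cite{DKK}, except that our blocks need not cover $\NN$. Formulas for its coordinate functionals appear in \cite[Proposition 3.3]{AAB22}. The idea of reaching quasi-greediness through asymptotic unconditionality is due to \cite{Source}. Other borrowed steps are credited where they occur.

\subsection{Terminology}
Scalars are real or complex. Given $0<p\le1$, a \emph{$p$-Banach space} is a quasi-Banach space in which $\norm{f+g}^p\le\norm f^p+\norm g^p$. Every quasi-Banach space can be renormed in this way for some $p$, and every locally $p$-convex one for that $p$. Our statements are unaffected by renorming. The constants implicit in $\lesssim$ and $\approx$ depend only on the fixed data, never on the vectors, sets or indices that vary.

For a biorthogonal system $(\bb_j,\bb_j^*)_{j=1}^\infty$ and a finite set $A\subseteq\NN$ we write $S_Af=\sum_{j\in A}\bb_j^*(f)\bb_j$. We call $A$ a \emph{greedy set} of $f$ if $\abs{\bb_i^*(f)}\le\abs{\bb_j^*(f)}$ whenever $j\in A$ and $i\notin A$. A semi-normalized Schauder basis $\BB=(\bb_j)_{j=1}^\infty$ is \emph{almost greedy} if
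\[
\norm{f-S_Af}\lesssim\norm{f-S_Bf}
\]
for all $f$, all greedy sets $A$ of $f$ and all $B$ with $\abs B\le\abs A$. It is \emph{asymptotically suppression unconditional} if $\norm{S_A}\lesssim1$ for $\abs A<\min A$. Its \emph{fundamental function} assigns to $m$ the supremum of $\lVert\sum_{j\in A}\varepsilon_j\bb_j\rVert$ over $\abs A\le m$ and $\abs{\varepsilon_j}=1$. Its \emph{unconditionality parameters} are
\begin{align*}
\kk_m[\BB]&=\sup\{\norm{S_A}\colon\abs A\le m\},\\
\kl_m[\BB]&=\sup\{\norm{S_Af}\colon f\in[\bb_1,\dots,\bb_m],\ \norm f\le1,\ A\subseteq[1,m]\}.
\end{align*}
The \emph{Lebesgue parameter} $\leb_m[\BB]$ is the least $C$ such that $\norm{f-S_Af}\le C\norm{f-g}$ whenever $A$ is a greedy set of $f$ with $\abs A=m$ and $g$ is a linear combination of $m$ basis vectors.

A \emph{subsymmetric sequence space} is a Banach space $\Sym$ of sequences in which the unit vectors $\EB=(\ee_j)_{j=1}^\infty$ form a normalized Schauder basis, and whose norm is unchanged by unimodular multipliers and by the maps $\ee_j\mapsto\ee_{\pi(j)}$ with $\pi$ increasing. We put $\Lambda_m=\norm{\ee_1+\dots+\ee_m}$. The space satisfies an \emph{upper $s$-estimate} and a \emph{lower $q$-estimate} if
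\[
\Bigl(\sum_k\norm{g_k}^q\Bigr)^{1/q}\lesssim\Bigl\lVert\sum_kg_k\Bigr\rVert\lesssim\Bigl(\sum_k\norm{g_k}^s\Bigr)^{1/s}
\]
for finite families of disjointly supported vectors. If $\Sym$ is superreflexive, this holds for some $1<s\le q<\infty$ (see \cite[Section 1.f]{LT2}).

\section{A perturbation principle for almost greedy bases}\label{sec:pert}\noindent
In this section and the next, $\XX$ is a $p$-Banach space and $\Sym$ is a subsymmetric sequence space with an upper $s$-estimate and a lower $q$-estimate, $1<s\le q<\infty$. We regard both as subspaces of the $p$-Banach space $\YY=\XX\oplus\Sym$, and we extend functionals on either summand by zero on the other. We write $E_Af=\sum_{j\in A}\ee_j^*(f)\ee_j$, so that $\norm{E_A}\lesssim1$.

We need three classical facts about $\Sym$ (cf.\ \cite[Propositions 3.a.4 and 3.a.6]{LT1}). Their proofs are short enough to include.

\begin{lemma}\label{lem:S}\leavevmode
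\begin{enumerate}[label=(\alph*),leftmargin=*]
\item\label{S:a} $(m/n)^{1/q}\lesssim\Lambda_m/\Lambda_n\lesssim(m/n)^{1/s}$ for $n\le m$.
\item\label{S:b} Let $\sigma_1,\sigma_2,\dots$ be finite sets with $\max\sigma_k<\min\sigma_{k+1}$. The map $P$ that replaces the coordinates on each $\sigma_k$ by their mean, and all other coordinates by zero, has norm at most $2$ on $\Sym$.
\item\label{S:c} $\sum_{j\in A}\abs{\ee_j^*(f)}\lesssim (m/\Lambda_m)\norm f$ for $f\in\YY$ and $\abs A\le m$.
\end{enumerate}
\end{lemma}

\begin{proof}
A set of $m$ integers contains $\lfloor m/n\rfloor$ disjoint sets of size $n$, and splits into $\lceil m/n\rceil$ sets of size at most $n$. This gives \ref{S:a}.

For \ref{S:b} we may assume that there are finitely many sets. Then $P$ is the average of the operators that rotate each $\sigma_k$ cyclically and delete the other coordinates. A rotation is increasing on each of two complementary pieces. Hence each of these operators is a sum of two contractions.

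For \ref{S:c}, enlarge $A$ to size $m$ and apply \ref{S:b}, with the single set $A$, to the vector $\sum_{j\in A}\abs{\ee_j^*(f)}\ee_j$.
\end{proof}

\begin{definition}
A biorthogonal system $(\bb_j,\bb_j^*)_{j=1}^\infty$ in $\YY$ is \emph{close to $\EB$} if, for all $m\in\NN$ and all finitely supported scalar sequences $(a_j)$,
\begin{align}
\Bigl\lVert\sum_{j\ge m}a_j(\bb_j-\ee_j)\Bigr\rVert&\lesssim\frac{\Lambda_m}{m}\sum_{j\ge m}\abs{a_j},\label{eq:H1}\\
\norm{\bb_m^*-\ee_m^*}&\lesssim\frac1{\Lambda_m}.\label{eq:H2}
\end{align}
\end{definition}

If $p=1$, these conditions are equivalent to \eqref{eq:rates}, by Lemma~\ref{lem:S}\ref{S:a}.

\subsection{Democracy}
We first add up the errors.

\begin{lemma}\label{lem:dem}
Let $(\bb_j,\bb_j^*)_{j=1}^\infty$ be close to $\EB$. For $\abs A\le m$, all scalars $a_j$ and all $f\in\YY$,
\begin{align}
\Bigl\lVert\sum_{j\in A}a_j\bb_j\Bigr\rVert&\lesssim\Lambda_m\max_{j\in A}\abs{a_j},\label{eq:D1}\\
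\sum_{j\in A}\abs{\bb_j^*(f)}&\lesssim\frac m{\Lambda_m}\norm f.\label{eq:D2}
\end{align}
\end{lemma}

\begin{proof}
Both inequalities hold for $(\ee_j,\ee_j^*)$, so it suffices to prove them for the differences. Assume that $\abs{a_j}\le1$, and let $2^n\le m<2^{n+1}$. Split $A$ into $A_i=A\cap[2^i,2^{i+1})$, $0\le i<n$, and $A_n=A\cap[2^n,\infty)$. Since $\abs{A_i}\le2^{i+1}$, \eqref{eq:H1} and Lemma~\ref{lem:S}\ref{S:a} give
\[
\Bigl\lVert\sum_{j\in A}a_j(\bb_j-\ee_j)\Bigr\rVert^p
\lesssim\sum_{i=0}^n\Lambda_{2^i}^p
\lesssim\Lambda_m^p\sum_{i=0}^n\Bigl(\frac{2^i}m\Bigr)^{p/q}\lesssim\Lambda_m^p.
\]
Likewise, since $(\Lambda_j)$ is nondecreasing and $s>1$,
\[
\sum_{j\in A}\norm{\bb_j^*-\ee_j^*}\lesssim\sum_{j=1}^m\frac1{\Lambda_j}
\lesssim\frac1{\Lambda_m}\sum_{j=1}^m\Bigl(\frac mj\Bigr)^{1/s}\lesssim\frac m{\Lambda_m}.\qedhere
\]
\end{proof}

\subsection{Almost greediness}
The next lemma is the heart of the argument, and it explains the choice of rates.

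\begin{lemma}\label{lem:key}
Let $(\bb_j,\bb_j^*)_{j=1}^\infty$ be close to $\EB$. Then $\norm{S_A}\lesssim1$ for $\abs A\le\min A$.
\end{lemma}

\begin{proof}
Let $m=\min A$ and $\norm f\le1$. We have
\[
S_Af=E_Af+\sum_{j\in A}(\bb_j^*-\ee_j^*)(f)\,\ee_j+\sum_{j\in A}\bb_j^*(f)\,(\bb_j-\ee_j).
\]
The first term is bounded. By \eqref{eq:H2}, the second has at most $m$ coefficients, each $\lesssim1/\Lambda_m$, so its norm is $\lesssim\Lambda_m/\Lambda_m=1$. By \eqref{eq:H1} and \eqref{eq:D2}, the third has norm $\lesssim(\Lambda_m/m)(m/\Lambda_m)=1$.
\end{proof}

What remains is bookkeeping with greedy sets. The first identity in the following proof is from \cite[Proposition 2.9]{Source}, and the other steps follow \cite{DKKT}.

\begin{theorem}\label{thm:pert}
Let $\BB$ be a Schauder basis of $\YY$ which, with its coordinate functionals, is close to $\EB$. Then $\BB$ is almost greedy and asymptotically suppression unconditional, and its fundamental function is equivalent to $(\Lambda_m)_{m=1}^\infty$.
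\end{theorem}

\begin{proof}
By Lemma~\ref{lem:dem}, $\lVert\sum_{j\in A}\varepsilon_j\bb_j\rVert\approx\Lambda_{\abs A}$ for unimodular $\varepsilon_j$; for the lower bound, apply \eqref{eq:D2} to this vector. In view of Lemma~\ref{lem:key}, only almost greediness is left to prove. Multiplying \eqref{eq:D1} by \eqref{eq:D2} we see that
\begin{equation}\label{eq:compare}
\norm{S_Df}\lesssim\norm g\quad\text{if }\abs D\le\abs G\text{ and }
\max_{j\in D}\abs{\bb_j^*(f)}\le\min_{j\in G}\abs{\bb_j^*(g)}.
\end{equation}

Let $A$ be a greedy set of $f$, and let $F=\{1,\dots,\abs A\}$. In the identity
\[
S_Af=S_Ff+S_{A\setminus F}f-S_{F\setminus A}f,
\]
the first term is a partial sum, the second is controlled by Lemma~\ref{lem:key}, and the third by \eqref{eq:compare} with $g=f$ and $G=A$. Hence $\norm{S_Af}\lesssim\norm f$ for every greedy set $A$ of every $f$.

Now let $\abs B\le\abs A$ and $g=f-S_Bf$. Then
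\[
f-S_Af=g-S_{A\setminus B}\,g+S_{B\setminus A}f.
\]
The set $A\setminus B$ is greedy for $g$, and \eqref{eq:compare} applies with $D=B\setminus A$ and $G=A\setminus B$. So all three terms have norm $\lesssim\norm g$.
\end{proof}

\section{The perturbed basis and its Lebesgue parameters}\label{sec:basis}\noindent
Assume now that $\XX$ has a normalized Schauder basis $\XB=(\xx_n)_{n=1}^\infty$. Fix $1<\lambda\le2$ and real numbers $t_k$ with
\begin{equation}\label{eq:t}
t_1\ge\frac1{\lambda-1},\qquad t_{k+1}\ge\lambda t_k.
\end{equation}
Our \emph{blocks} are the successive intervals $\sigma_k=\NN\cap[t_k,\lambda t_k)$. Put $N_k=\abs{\sigma_k}$ and $M_k=\max\sigma_k$. The length of $[t_k,\lambda t_k)$ lies between $1$ and $t_k$, so
\begin{equation}\label{eq:sizes}
1\le N_k\le\min\sigma_k,\qquad N_k\approx M_k\approx t_k.
\end{equation}
Set
\[
\vv_k=\frac1{\Lambda_{N_k}}\sum_{j\in\sigma_k}\ee_j,\qquad
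\vv_k^*=\frac{\Lambda_{N_k}}{N_k}\sum_{j\in\sigma_k}\ee_j^*.
\]
By Lemma~\ref{lem:S}\ref{S:b}, $Pf=\sum_k\vv_k^*(f)\vv_k$ is a bounded projection on $\YY$. Thus $\YY=\XX\oplus P(\Sym)\oplus\WW$, where $\WW=\Sym\cap\ker P$. Let $Q$ be the corresponding projection onto $\WW$. The sequence
\[
(\zz_k)_{k=1}^\infty=(\xx_1,\vv_1,\xx_2,\vv_2,\dots)
\]
is a normalized Schauder basis of $\XX\oplus P(\Sym)$. Its coordinate functionals $(\zz_k^*)=(\xx_1^*,\vv_1^*,\xx_2^*,\vv_2^*,\dots)$ are uniformly bounded and vanish on $\WW$.

We perturb the unit vectors so as to turn $\vv_k$ into $\zz_k$. For $j\in\sigma_k$ let
\begin{equation}\label{eq:def}
\bb_j=\ee_j+\frac{\Lambda_{N_k}}{N_k}(\zz_k-\vv_k),\qquad
\bb_j^*=\ee_j^*+\frac1{\Lambda_{N_k}}(\zz_k^*-\vv_k^*).
\end{equation}
If $j$ lies in no block, let $\bb_j=\ee_j$ and $\bb_j^*=\ee_j^*$. We write $\BB=(\bb_j)_{j=1}^\infty$, and we denote by $\XX^{(n)}$, $\Sym^{(n)}$ and $\BX^{(n)}$ the spans of the first $n$ terms of $\XB$, $\EB$ and $\BB$.

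\begin{proposition}\label{prop:basis}
The sequence $\BB$ is a Schauder basis of $\YY$ with coordinate functionals $(\bb_j^*)$, and it is close to $\EB$. Moreover,
\begin{equation}\label{eq:incl}
\XX^{(r)}\oplus\Sym^{(M_r)}\subseteq\BX^{(M_{2r})}\subseteq\XX^{(r)}\oplus\Sym^{(M_{2r})},\qquad r\in\NN.
\end{equation}
\end{proposition}

\begin{proof}
For every $j$ the definitions can be rewritten as
\begin{equation}\label{eq:def2}
\bb_j=Q\ee_j+\sum_k\vv_k^*(\ee_j)\zz_k,\qquad
\bb_j^*(f)=\ee_j^*(Qf)+\sum_k\zz_k^*(f)\,\ee_j^*(\vv_k).
\end{equation}
Hence $\bb_i^*(\bb_j)=\ee_i^*(Q\ee_j+P\ee_j)=\ee_i^*(\ee_j)$, and the system is biorthogonal.

Condition \eqref{eq:H2} follows from \eqref{eq:def}, because $\Lambda_j\lesssim\Lambda_{N_k}$ for $j\in\sigma_k$. To check \eqref{eq:H1}, let $r$ be the least index with $M_r\ge m$. For $k\ge r$, \eqref{eq:t}, \eqref{eq:sizes} and Lemma~\ref{lem:S}\ref{S:a} give
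\[
\frac{\Lambda_{N_k}}{N_k}\lesssim\frac{\Lambda_{M_k}}{M_k}
\lesssim\frac{\Lambda_m}m\Bigl(\frac m{M_k}\Bigr)^{1-1/s}
\lesssim\frac{\Lambda_m}m\,\lambda^{-(k-r)(1-1/s)}.
\]
If $\sum_j\abs{a_j}\le1$, then $\sum_{j\ge m}a_j(\bb_j-\ee_j)$ is a combination of the vectors $\Lambda_{N_k}N_k^{-1}(\zz_k-\vv_k)$, $k\ge r$, with coefficients of modulus at most $1$. Summing the $p$th powers of their norms yields \eqref{eq:H1}.

Let $A$ be a finite set that misses $\sigma_k$ for all $k>n$. By \eqref{eq:def2},
\begin{equation}\label{eq:SA}
S_Af=Qg+\sum_{k=1}^n\vv_k^*(g)\zz_k,\quad\text{where}\quad
g=E_A\Bigl(Qf+\sum_{k=1}^n\zz_k^*(f)\vv_k\Bigr).
\end{equation}
If, in addition, $A$ is an initial segment of $\NN$ containing $\sigma_1,\dots,\sigma_n$, then $E_AQf\in\WW$ and \eqref{eq:SA} becomes
\begin{equation}\label{eq:partial}
S_Af=E_AQf+\sum_{k=1}^n\zz_k^*(f)\zz_k.
\end{equation}
These operators are uniformly bounded, and they converge pointwise to the identity as $n\to\infty$. Any other initial segment is the disjoint union of one of these (possibly empty) and a subset of a single block. Lemma~\ref{lem:key} applies to that subset, by \eqref{eq:sizes}. So $\BB$ has dense span and uniformly bounded partial sum projections, and it is a Schauder basis.

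Finally, \eqref{eq:partial} shows that $\BX^{(M_n)}=(\WW\cap\Sym^{(M_n)})\oplus[\zz_1,\dots,\zz_n]$. Since $\Sym^{(M_r)}=(\WW\cap\Sym^{(M_r)})\oplus[\vv_1,\dots,\vv_r]$, taking $n=2r$ gives \eqref{eq:incl}.
\end{proof}

Formula \eqref{eq:SA} also measures the conditionality of $\BB$. The bounds below correspond to \cite[Lemma 3.7]{AADK} and \cite[Lemma 3.1]{Source}. Put
\[
\gamma=\max\{1/s,\;1/p-1/q\}.
\]

\begin{proposition}\label{prop:cond}
For $r\in\NN$ we have $\kl_r[\XB]\le\kl_{M_{2r}}[\BB]\lesssim\kl_r[\XB]+r^\gamma$.
\end{proposition}

\begin{proof}
By \eqref{eq:def}, $\sum_{j\in\sigma_k}\bb_j=\Lambda_{N_k}\zz_k$. Thus $\xx_1,\dots,\xx_r$ have disjoint supports with respect to $\BB$, all contained in $[1,M_{2r}]$. This gives the first inequality.

For the second, let $n=2r$, $A\subseteq[1,M_n]$ and $\norm f\le1$. Put $h=E_AQf$ and $\theta_k=\abs{A\cap\sigma_k}/N_k$. Then \eqref{eq:SA} reads
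\[
S_Af=Qg+\sum_{k=1}^n\vv_k^*(h)\zz_k+\sum_{k=1}^n\theta_k\zz_k^*(f)\zz_k.
\]
The upper $s$-estimate gives $\norm{Qg}\lesssim\norm g\lesssim n^{1/s}$. By H\"older's inequality and the lower $q$-estimate, the second term has norm at most
\[
\Bigl(\sum_{k=1}^n\abs{\vv_k^*(h)}^p\Bigr)^{1/p}
\le n^{1/p-1/q}\Bigl(\sum_{k=1}^n\abs{\vv_k^*(h)}^q\Bigr)^{1/q}
\lesssim n^{1/p-1/q}\norm{Ph},
\]
and $\norm{Ph}\lesssim1$. If each $\theta_k$ were $0$ or $1$, the third term would have norm $\lesssim\kl_r[\XB]$, because $(\vv_k)$ is unconditional. The same bound follows for $\theta_k\in[0,1]$ by expanding each $\theta_k$ in base $2$, since $\sum_i2^{-ip}<\infty$.
\end{proof}

The passage to the Lebesgue parameters is well known (cf.\ \cite[Section 3]{Source}).

\begin{lemma}\label{lem:leb}
For an almost greedy, asymptotically suppression unconditional Schauder basis, $\kl_m\approx\kk_m\approx\leb_m$.
\end{lemma}

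\begin{proof}
Clearly $\kl_m\le\kk_m$. If $\abs A\le m$ and $F=\{1,\dots,m\}$, then $S_A=S_{A\cap F}S_F+S_{A\setminus F}$, whence $\kk_m\lesssim\kl_m$.

If $A$ is a greedy set of $f$, $\abs A=\abs B=m$, and $g$ is supported on $B$, then
\[
\norm{f-S_Af}\lesssim\norm{f-S_Bf}=\norm{(f-g)-S_B(f-g)}\lesssim\kk_m\norm{f-g}.
\]
So $\leb_m\lesssim\kk_m$. Conversely, let $f$ be finitely supported and $\abs A\le m$. Adding indices outside the support of $f$, we may assume that $\abs A=m$. For large $t$, the set $A$ is greedy for $f+t\sum_{j\in A}\bb_j$, so $\norm{f-S_Af}\le\leb_m\norm f$. It follows that $\leb_m\ge1$ and $\kk_m\lesssim\leb_m$.
\end{proof}

\section{Almost greedy bases with prescribed parameters}\label{sec:main}\noindent
It only remains to choose the positions of the blocks.

\begin{theorem}[{\cite[Theorem 4.1]{Source}}]\label{thm:main}
Let $\XX$ be a locally $p$-convex quasi-Banach space, $0<p\le1$, with a Schauder basis $\XB$. Let $\delta\colon[0,\infty)\to(0,\infty)$ be nondecreasing, with $\kl_m[\XB]\approx\delta(m)$ for $m\in\NN$. Let $\Sym$ be a superreflexive subsymmetric sequence space with an upper $s$-estimate and a lower $q$-estimate, $1<s,q<\infty$, and put $\gamma=\max\{1/s,1/p-1/q\}$. Let $\varphi\colon[0,\infty)\to[0,\infty)$ be concave, increasing and unbounded. Then $\XX\oplus\Sym$ has an almost greedy Schauder basis $\BB$ such that:
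\begin{enumerate}[label=(\roman*),leftmargin=*,widest=iii]
\item\label{M:1} its fundamental function is equivalent to $(\Lambda_m)_{m=1}^\infty$;
\item\label{M:2} it is asymptotically suppression unconditional;
\item\label{M:3} there are increasing sequences of integers $(K_r)$ and $(L_r)$ such that, uniformly in $r$, $\XX^{(r)}\oplus\Sym^{(K_r)}$ is complemented in $\BX^{(L_r)}$, and $\BX^{(L_r)}$ is complemented in $\XX^{(r)}\oplus\Sym^{(L_r)}$;
\item\label{M:4} $\kl_m[\BB]\approx\kk_m[\BB]\approx\leb_m[\BB]$ for $m\in\NN$, and
\[
\delta(\varphi(\log m))\lesssim\kl_m[\BB]\lesssim\delta(\varphi(\log m))+\varphi(\log m)^\gamma.
\]
\end{enumerate}
In particular, the choice $\varphi(t)=t$ always gives $\kl_m[\BB]\gtrsim\delta(\log m)$. If $\kl_m[\XB]\gtrsim m^\gamma$, then every $\varphi$ gives $\kl_m[\BB]\approx\delta(\varphi(\log m))$.
\end{theorem}

\begin{proof}
We may assume that $\XX$ is a $p$-Banach space and that $\XB$ is normalized. The inverse $\psi$ of $\varphi|_{[1,\infty)}$ is convex and strictly increasing. Hence there is $\lambda\in(1,2]$ such that $\psi(u+1/2)-\psi(u)\ge\log\lambda$ for all $u\ge\varphi(1)$. For a large enough $c\in\NN$, the numbers
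\[
t_k=\exp\psi(c+k/2),\qquad k\in\NN,
\]
satisfy \eqref{eq:t}. Let $\BB$ be the resulting basis from Proposition~\ref{prop:basis}. By Theorem~\ref{thm:pert}, it is almost greedy and satisfies \ref{M:1} and \ref{M:2}. The three spaces in \eqref{eq:incl} are ranges of uniformly bounded projections on $\XX\oplus\Sym$. This gives \ref{M:3} with $K_r=M_r$ and $L_r=M_{2r}$.

The first part of \ref{M:4} is Lemma~\ref{lem:leb}. For the second we may disregard finitely many $m$, so let $M_{2r}\le m\le M_{2r+2}$ with $r\in\NN$. Then $t_{2r}\le m\le t_{2r+3}$, and therefore
\[
r+1\le\varphi(\log m)\le r+c+2.
\]
Splitting off the last coordinate shows that $\kl_{n+1}[\XB]\lesssim\kl_n[\XB]$, so $\delta(r+c+2)\lesssim\delta(r)$. By Proposition~\ref{prop:cond},
\[
\delta(\varphi(\log m))\lesssim\delta(r)\lesssim\kl_{M_{2r}}[\BB]\le\kl_m[\BB]
\le\kl_{M_{2r+2}}[\BB]\lesssim\delta(r+1)+(r+1)^\gamma,
\]
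and \ref{M:4} follows. Finally, if $\kl_m[\XB]\gtrsim m^\gamma$, then $\delta(t)\gtrsim t^\gamma$ for all $t\ge0$, and the two bounds in \ref{M:4} are equivalent.
\end{proof}

\begin{remark}
The last two assertions of Theorem~\ref{thm:main} are parts (iv) and (v) of \cite[Theorem 4.1]{Source}. We have made three conventions explicit. The function $\delta$ is called non-increasing there, which is a misprint, since $(\kl_m)$ is nondecreasing. The positivity of $\delta$ on $[0,1)$ matters for finitely many $m$ only. The unboundedness of $\varphi$ is used tacitly in \cite[Lemma 3.3]{Source}, and it is necessary: a bounded $\varphi$ would produce an unconditional democratic basis of $\ell_p\oplus\ell_q$, $0<p<1<q<\infty$, and there is none (see \cite[Section 11]{AABW}).
\end{remark}

We finish with the mixed-norm spaces. As in \cite{Source}, conditionality is supplied by the difference system.

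\begin{proposition}[{\cite[Proposition 4.2]{Source}}]
Let $0<p<1<q<\infty$, and let $\varphi\colon[0,\infty)\to[1,\infty)$ be concave, increasing and unbounded. Each of the spaces \eqref{eq:spaces} has an almost greedy, asymptotically suppression unconditional Schauder basis $\BB$ whose fundamental function is equivalent to $(m^{1/q})_{m=1}^\infty$ and such that
\[
\leb_m[\BB]\approx\kk_m[\BB]\approx\varphi(\log m)^{1/p},\qquad m\in\NN.
\]
\end{proposition}

\begin{proof}
Let $\XX$ be one of these spaces. It is a $p$-Banach space with an unconditional canonical basis, part of which spans $\ell_q$. Hence $\XX\simeq\XX\oplus\ell_q$. It suffices to find a Schauder basis $\XB$ of $\XX$ with $\kl_m[\XB]\approx m^{1/p}$, for then Theorem~\ref{thm:main} applies with $\Sym=\ell_q$, $s=q$ and $\delta(t)=\max\{1,t\}^{1/p}$.

The canonical basis contains disjoint subsets $F_n$, each isometrically equivalent to the unit vector basis of $\ell_p^{2^n}$, whose union omits infinitely many basis vectors. Enumerate the basis by alternating whole sets $F_n$ with single omitted vectors. Then $F_n$ lies within the first $2^{n+2}$ places. Replace each $F_n=(\uu_i)_{i=1}^N$, $N=2^n$, by the differences $\dd_i=\uu_i-\uu_{i-1}$, where $\uu_0=0$. Call the resulting sequence $\XB$.

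With $a_{N+1}=0$ we have
\[
\sum_{i=1}^Na_i\dd_i=\sum_{i=1}^N(a_i-a_{i+1})\uu_i,\qquad
\abs{a_l}^p\le\sum_{i=l}^N\abs{a_i-a_{i+1}}^p.
\]
So $(\dd_i)_{i=1}^N$ is a monotone basis of its span, and $\XB$ is a Schauder basis of $\XX$. The sum of all the $\dd_i$ has norm $1$, while the sum of those with even index has norm $N^{1/p}$. Thus $\kl_{2^{n+2}}[\XB]\ge2^{n/p}$, which gives $\kl_m[\XB]\gtrsim m^{1/p}$. The reverse estimate holds for every Schauder basis of a $p$-Banach space.
\end{proof}

\end{document}
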